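\documentclass[10pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gG}{\mathsf G}
\newcommand{\gB}{\mathsf B}
\newcommand{\gT}{\mathsf T}
\newcommand{\gU}{\mathsf U}
\newcommand{\gH}{\mathsf H}
\newcommand{\gW}{\mathsf W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
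\newcommand{\GK}{\mathcal G_K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Art}{\mathfrak A_\Lambda}
\newcommand{\PG}{(\varphi,\Gamma_K)}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\newcommand{\tri}{\mathrm{tri}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[The trianguline variety at the boundary]{The trianguline variety for reductive groups at the boundary of weight space}
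\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the trianguline variety of a split connected reductive group as an adic space over $\Z_p$. For odd $p$, at every point of characteristic $p$ and with no condition on the parameter, we count its branches and give necessary and sufficient conditions for it to be smooth, a complete intersection, or Gorenstein. The same results hold on a locus in characteristic zero which contains the smooth loci of Conti, Moakher and Quast. We also determine the groups for which their conjecture on the uniqueness of triangulations is true.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $K$ be an extension of $\Q_p$ of finite degree $d$, with absolute Galois group $\GK$. The trianguline variety is the local counterpart of an eigenvariety. Its points are pairs $(\rho,\delta)$, where $\rho$ is a representation of $\GK$ and, at a general point, $\delta$ is the parameter of a triangulation of the $\PG$-module of $\rho$. For $\GL_n$, Breuil, Hellmann and Schraen proved that it is smooth at such points when $\delta$ is regular, and normal and Cohen--Macaulay at many others \cite{BHS17,BHS19}. Non-regular weights and parameters are studied in \cite{Wu,Fru}. Building on work of de Daruvar \cite{dD}, Conti, Moakher and Quast \cite{CMQ} proved the corresponding theorems for split connected reductive groups. Their conditions on $\delta$ involve the weights of auxiliary representations of the group.

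Eigenvarieties also have points of characteristic $p$, which lie over the boundary of weight space \cite{AIP,JN}. For odd $p$, Bellovin developed the theory of $\PG$-modules near such points, showed that triangulations do not degenerate there, and extended the trianguline variety of $\GL_n$ over them \cite{Bel1,Bel2,Bel3}. Her smoothness results again require a regularity condition on $\delta$.

In this paper we describe the local geometry at \emph{all} points of characteristic $p$, for all split connected reductive groups. The proofs also work in characteristic zero, where they extend the smoothness theorem \cite[Theorem B]{CMQ} to a larger locus and turn it into an equivalence.

\subsection*{Parameters}
Let $L/\Q_p$ be a finite extension containing all conjugates of $K$, with ring of integers $\cO$ and residue field $k$. Let $\gG$ be a split connected reductive group over $\cO$, with Borel subgroup $\gB=\gT\gU$ and Weyl group $\gW$. Fix a homomorphism $\chi\colon\mu_K\to\gT(\cO)$, where $\mu_K$ is the group of roots of unity of $K$. This amounts to choosing an irreducible component of weight space. A \emph{parameter} is a continuous homomorphism $\delta\colon K^\times\to\gT(A)$ extending $\chi$. We put $\delta_\lambda=\lambda\circ\delta$ for $\lambda\in X^*(\gT)$, and write $\eps$ for the cyclotomic character.

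Let $E$ be a local field over $\cO$. In characteristic zero, call a character $K^\times\to E^\times$ \emph{effective} if it has the form $a\mapsto\prod_{\tau\colon K\to L}\tau(a)^{k_\tau}$ with integers $k_\tau\ge0$. In characteristic $p$, only the trivial character is called effective. For a parameter $\delta$ over $E$, set
\[
\gW(\delta)=\{w\in\gW\mid \delta_{\lambda-w\lambda}\text{ is effective for all dominant }\lambda\}.
\]
We say that $\delta$ is \emph{$t$-free} if the following hold:
\begin{enumerate}
\item[(T1)] if $\alpha$ is a positive root and $\delta_\alpha\eps^{-1}$ is effective, then $\delta_\alpha=\eps$;
\item[(T2)] every element of $\gW(\delta)$ fixes $\delta$.
\end{enumerate}
These conditions only exclude the coincidences caused by Fontaine's element $t$. They allow $\delta_\alpha=1$ or $\delta_\alpha=\eps$ for any number of roots, and \emph{every parameter of characteristic $p$ is $t$-free}. Whenever characteristic $p$ occurs, we assume that $p$ is odd.

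\subsection*{Deformations of $\gB$-$\PG$-modules}
Let $D$ be a $\gB$-$\PG$-module over the Robba ring $\cR_E$, with parameter $\delta$. The sequence $0\to\fu\to\fb\to\ft\to0$ of Lie algebras gives a connecting map
\[
\partial_D\colon\Hom_{\mathrm{cont}}(K^\times/\mu_K,\ft_E)\longrightarrow H^2(D(\fu)).
\]
In \cite[Theorem A]{CMQ} and \cite[\S2.2]{Bel3} the target vanishes, and deformations are unobstructed. Our first result deals with the obstructed case. Its conclusion parallels the theorems on Galois deformation rings in \cite{BIP,PQ}.

\begin{maintheorem}[Theorem \ref{thm:def}]\label{A}
If $\delta$ satisfies \textup{(T1)}, then every versal deformation ring of $D$ \textup(with $\chi$ fixed\textup) is a normal complete intersection, flat over $\cO$, with normal special fiber. It is formally smooth if and only if $\partial_D$ is surjective.
\end{maintheorem}

\subsection*{Local geometry of the trianguline variety}
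Fix a continuous $\rhobar\colon\GK\to\gG(k)$. Pairs consisting of a lift $\rho$ of $\rhobar$ and a parameter $\delta$ form an analytic adic space $\cY$ over $\cO$. The \emph{extended trianguline variety} $X\subseteq\cY$ is the Zariski closure of the $\chi$-part of the variety $X_\tri(\rhobar)$ of \cite{CMQ}, which is its generic fiber (\S\ref{sec:defX}). We write $\omega'$ for the map $(\rho,\delta)\mapsto\delta$.

\begin{maintheorem}\label{B}
Let $x=(\rho,\delta)\in\cY$ have residue field $E$. Assume that $\delta$ is $t$-free and that $\rho$ has a triangulation of parameter $\delta$ over a finite extension of $E$. These assumptions hold at every point of $X$ of characteristic $p$. Then $x\in X$, the triangulations of $\rho$ of parameter $\delta$ form a projective $E$-scheme $\cF_x$, and the following hold.
\begin{enumerate}
\item The irreducible components of $\Spec\widehat\cO_{X,x}$ are in bijection with the connected components of $\cF_x$. They have dimension $\dim\gG+d\dim\gB$, and $X$ is regular in codimension one near $x$.
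\item The following are equivalent:
\begin{enumerate}
\item $\cF_x=\Spec E$;
\item $X$ is normal and a local complete intersection at $x$;
\item $X$ is Gorenstein at $x$.
\end{enumerate}
They hold if $\gW(\delta)=\{1\}$. If $\cF_x$ is finite, they are also equivalent to $X$ being normal at $x$, and to $X$ being Cohen--Macaulay at $x$.
\item $X$ is smooth at $x$ if and only if $\cF_x=\Spec E$ and $\partial_D$ is surjective, where $D$ is the unique triangulation.
\item $\omega'$ is smooth at $x$ if and only if $\cF_x=\Spec E$ and $H^2(D(\fu))=0$.
\end{enumerate}
\end{maintheorem}

The points of \cite[Theorem B]{CMQ} have $t$-free parameter, $\gW(\delta)=\{1\}$ and $H^2(D(\fu))=0$; see Corollary \ref{cor:open}. We do not treat points of characteristic $2$. In characteristic zero we do not treat parameters that fail to be $t$-free, or points at which $\delta$ is not the parameter of a triangulation. For points of the last kind, which do not exist in characteristic $p$, see \cite[Theorem D]{CMQ}.

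\subsection*{Regularity conditions}
Conjecture 2.55 of \cite{CMQ} predicts that a condition on the roots alone makes a triangulation unique. It states that a $\gG$-$\PG$-module over an $L$-affinoid algebra has at most one triangulation of parameter $\delta$ if, at every point and for every positive root $\alpha$, neither $\delta_\alpha$ nor $\delta_\alpha^{-1}\eps^{-1}$ is effective. It is verified there for $\GL_n$, $\Sp_{2n}$ and $\mathrm{GSp}_{2n}$.

Recall that $\delta$ is \emph{$\gB$-regular} if no $\delta_\alpha$ or $\delta_\alpha\eps^{-1}$ with $\alpha>0$ is algebraic. The set $U_\tri(\rhobar)$ consists of the pairs $(\rho,\delta)$ of characteristic zero such that $\delta$ is $\gB$-regular and is the parameter of a triangulation of $\rho$.

\begin{maintheorem}\label{C}
If $\gG^{\mathrm{der}}$ is a product of groups $\SL_n$ and $\Sp_{2n}$, then the conjecture holds, and $X_\tri(\rhobar)$ is smooth along all of $U_\tri(\rhobar)$. For every other $\gG$ and every $K$ the conjecture is false, and for suitable $L$ and $\rhobar$ the variety $X_\tri(\rhobar)$ has several branches at some point of $U_\tri(\rhobar)$.
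\end{maintheorem}

\subsection*{Proof of Theorem \ref{A}}
We combine induction on the central series of $\gU$, as in \cite{CMQ}, with Kuranishi's method. This gives one graded ring whose completions are versal for all $D$ of parameter $\delta$, so it suffices to treat the split module. Through the split module passes a smooth family indexed by pairs of elements of a Borel subgroup of the centralizer of $\delta$. The normal cone along this family is controlled by the coinvariants of such a pair. We bound them using Steinberg's variety of triples \cite{St76} and the orbit count familiar from moduli of Weil--Deligne representations (see \cite{BG}).

\subsection*{Proof of Theorem \ref{B}}
We map the space of Pl\"ucker data to $X$. This is Drinfeld's compactification; for its use with $\PG$-modules see \cite{dD,EGH,CMQ}. Near $x$ it is a normal complete intersection by Theorem \ref{A}. We show that it maps isomorphically to $X$ outside codimension two, and that its canonical class is relatively ample. A Gorenstein singularity has no nontrivial modification of this kind.

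\smallskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:groups} contains the group theory, and Section \ref{sec:PG} constructs the space of triangulations. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:def}, \ref{sec:X} and \ref{sec:app}.

\smallskip
\noindent\textbf{Notation.}
We write $\varpi$ for a uniformizer of $\cO$, $\Phi^+$ for the set of roots of $\gB$, and $\fg,\fb,\ft,\fu$ for the Lie algebras of $\gG,\gB,\gT,\gU$. Dimensions of these groups are relative to $\cO$. Characters of $\GK$ are viewed as characters of $K^\times$, with uniformizers corresponding to geometric Frobenius elements.

\section{Preliminaries on algebraic groups}\label{sec:groups}

\subsection{A codimension estimate}\label{sec:estimate}
Let $\delta$ be a parameter over $E$. Let $\gG_0\subseteq\gG_E$ be the identity component of the centralizer of $\delta$. It is reductive, with Borel subgroup $\gB_0=\gB\cap\gG_0$. Let $\fg_1\subseteq\fg_E$ be the subspace on which $K^\times$ acts, via $\delta$, by the character $\eps$. Put $V=\fg_1\cap\fu_E$, a representation of $\gB_0$. The case $\eps=1$ is allowed.

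The next lemma is proved by a classical argument of Richardson and Vinberg.

\begin{lemma}\label{lem:orbits}
Over $\overline E$, the group $\gG_0$ has finitely many orbits on the set $\mathcal N_1$ of nilpotent elements of $\fg_1$.
\end{lemma}

\begin{proof}
In every characteristic, $\gG$ has finitely many nilpotent orbits in $\fg$ \cite[\S2.8]{Jan}. Let $\gH\subseteq\gT\times\mathbb G_m$ be the Zariski closure of the image of $(\delta,\eps^{-1})$. It acts on $\fg$ by conjugation and scaling, with fixed space $\fg_1$, and on $\gG$ by conjugation. For $v\in\mathcal N_1$ with reduced stabilizer $\gG_v$, the bijection $\gG/\gG_v\to\gG v$ is $\gH$-equivariant. As $\gH$ is diagonalizable, $\operatorname{Lie}\gG_0$ surjects onto the tangent space of $(\gG/\gG_v)^{\gH}$ at the base point. So every $\gG_0$-orbit in $\gG v\cap\fg_1$ is open, and there are finitely many of them.
\end{proof}

For a point $q=(g_1,g_2)$ of the scheme $\gB_0\times\gB_0$, put
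\begin{align*}
e(q)&=\dim_{\kappa(q)}\,V_{\kappa(q)}\big/\big((g_1-1)V_{\kappa(q)}+(g_2-1)V_{\kappa(q)}\big),\\
r(q)&=\rank\,\{\lambda\in X^*(\gT)\mid\lambda(g_1)=\lambda(g_2)=1\}.
\end{align*}

\begin{proposition}\label{prop:estimate}
The codimension of $q$ in $\gB_0\times\gB_0$ is at least $e(q)+r(q)$.
\end{proposition}

\begin{proof}
Write $e=e(q)$ and $r=r(q)$, and let $\Psi$ be the group of characters in the definition of $r$. We work over $\overline E$. Both $g_1$ and $g_2$ lie in the closed set
\[
\{g\in\gB_0\mid\dim V^g\ge e,\ \lambda(g)=1\text{ for all }\lambda\in\Psi\}.
\]
Let $Y$ be an irreducible component of this set, of codimension $c$ in $\gB_0$. It suffices to show that $2c\ge e+r$. The set $Y$ is stable under conjugation by $\gB_0$. Put $\widetilde Y=\gG_0\times^{\gB_0}Y$, which has dimension $\dim\gG_0-c$, and let $Y'$ be its image in $\gG_0$.

By Lemma \ref{lem:orbits}, the variety $\{(g,v)\in\gG_0\times\mathcal N_1\mid gv=v\}$ has dimension $\dim\gG_0$. Each $g\in Y'$ fixes a linear subspace of $\mathcal N_1$ of dimension $e$. Hence
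\[
\dim Y'+e\le\dim\gG_0.
\]
Next, stratify $\widetilde Y\times_{Y'}\widetilde Y$ by the relative position $w$ of the two Borel subgroups. The stratum of $w$ lies in $\gG_0\times^{\gH}\gH'$, where $\gH=\gB_0\cap w\gB_0w^{-1}$ and $\gH'\subseteq\gH$ is the common kernel of $\Psi$. Since $\gT\subseteq\gH$, the subgroup $\gH'$ has codimension $r$. Hence
\[
2(\dim\gG_0-c)-\dim Y'\le\dim\big(\widetilde Y\times_{Y'}\widetilde Y\big)\le\dim\gG_0-r.
\]
The sum of the two inequalities gives $2c\ge e+r$.
\end{proof}

\subsection{Weyl group elements and roots}
Call $\gG$ \emph{special} if $\gG^{\mathrm{der}}$ is a product of groups $\SL_n$ and $\Sp_{2n}$. Part (2) below is an instance of Steinberg's theory of torsion primes \cite{St75}.

\begin{lemma}\label{lem:special}
\begin{enumerate}
\item If $\gG$ is special and $1\ne w\in\gW$, then $\lambda-w\lambda\in\Phi^+$ for some dominant $\lambda$.
\item If $\gG$ is not special, there are $a,b\in\gT(\overline L)$ of finite order, with $b^2=1$, such that some $w\neq1$ fixes both, while no root is trivial on both.
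\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a factor of $\gG^{\mathrm{der}}$ on which $w$ is nontrivial, and list the weights $\mu_1,\mu_2,\dots$ of its standard representation along the $\gB$-stable flag. Let $j$ be minimal with $w\mu_j\ne\mu_j$, so that $w\mu_j=\mu_{j'}$ with $j'>j$. Let $\lambda$ extend the dominant weight $\mu_1+\dots+\mu_j$ of $\gG^{\mathrm{der}}$ to $\gT$. Then $\lambda-w\lambda=\mu_j-\mu_{j'}$ is a positive root.

(2) We first choose $b$ whose connected centralizer $\gH$ has a derived group that is not simply connected. If $\gG^{\mathrm{der}}$ is not simply connected, take $b=1$. Otherwise it has a simple factor not of type $A$ or $C$. Let $\theta$ be the highest root of that factor and put $b=\theta^\vee(-1)$. Exactly one simple root is not orthogonal to $\theta$; it is long and has coefficient $2$ in $\theta$. Replacing it by $-\theta$ gives a basis of the root system of $\gH$. So the coroot lattice of $\gH$ has index $2$ in that of $\gG$, as required.

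Now take a cocharacter $\nu$ of $\gT\cap\gH^{\mathrm{der}}$ outside the coroot lattice of $\gH$, and an alcove $\mathfrak a$ of $\gH^{\mathrm{der}}$. Then $\mathfrak a+\nu=w\mathfrak a+\nu'$ with $w$ in the Weyl group of $\gH$ and $\nu'$ in its coroot lattice, and necessarily $w\ne1$. The barycenter of $\mathfrak a$ gives an element of $X_*(\gT)\otimes\Q/\Z$, and so a torsion point $a\in\gT(\overline L)$. It is fixed by $w$, and no root of $\gH$ is trivial on it. Finally $w$ fixes $b$, which is central in $\gH$.
\end{proof}

\section{$\gG$-$\PG$-modules}\label{sec:PG}

\subsection{Pseudorigid spaces}\label{sec:pseudo}
A \emph{pseudoaffinoid algebra} is a complete Tate $\cO$-algebra with a ring of definition formally of finite type over $\cO$. A \emph{pseudorigid space} is an adic space covered by spectra of such algebras. These algebras are excellent and Jacobson, and their residue fields at maximal ideals are local fields \cite[\S2]{JN}. By a \emph{point} of a pseudorigid space we mean one given by a maximal ideal. GAGA holds for coherent sheaves on projective schemes over these algebras \cite[II.9]{FK}. If $p=2$, we only consider algebras in which $p$ is invertible.

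Let $E$ be a local field over $\cO$. In characteristic zero put $\Lambda=E$. If $E=k'(\!(u)\!)$, let $\Lambda$ be the $\varpi$-adic completion of $\cO'[\![u]\!][1/u]$, where $\cO'/\cO$ is unramified with residue field $k'$. Let $\Art$ be the category of Artinian local $\Lambda$-algebras with residue field $E$; its objects are pseudoaffinoid. For a $\Lambda$-algebra $R$ we put $\overline R=R\otimes_\Lambda E$.

If $y$ is a point with residue field $E$, its lifts to $\Art$ are pro-represented by a ring $R_y$. In characteristic zero $R_y=\widehat\cO_y$. In characteristic $p$ it is a power series ring in one variable over $\widehat\cO_y$, the variable being the difference between $u\in\Lambda$ and a lift of $u$ to $\cO_y$ (cf.\ \cite[\S3.5]{BIP}). The space is \emph{smooth} at $y$ if $R_y$ is a power series ring over $\Lambda$.

The lifts of a parameter $\delta$ over $E$ are pro-represented by a power series ring $P$ over $\Lambda$ in $(d+1)\dim\gT$ variables. Its tangent space is the source of $\partial_D$. We write $\bd$ for the universal lift. We say that $\omega'$ is \emph{smooth} at $y$ if $R_y$ is a power series ring over $P$.

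\subsection{Robba rings and cohomology}
Let $A$ be pseudoaffinoid, and let $\cR_A$ be the Robba ring of $K$ over $A$, which is flat over $A$. All $\PG$-modules are finite projective. For odd $p$, let $\gamma$ be a topological generator of $\Gamma_K$. The Herr complex $M\to M^2\to M$ is formed with $\varphi-1$ and $\gamma-1$. For $p=2$ one first takes invariants under the torsion subgroup $\Delta\subseteq\Gamma_K$, and $\gamma$ generates $\Gamma_K/\Delta$.

We use the following results. They are proved in \cite{KPX} and \cite[\S2]{BC} when $p$ is invertible, and in \cite{Bel1}, \cite[\S\S3--5]{Bel2} and \cite[\S2.3]{Bel3} in general.

\begin{theorem}\label{thm:input}
\begin{enumerate}
\item The Herr complex of $M$ is perfect over $A$, in degrees $[0,2]$, of Euler characteristic $-d\rank M$. It commutes with derived base change and satisfies Tate duality.
\item There is an exact, fully faithful tensor functor $\Drig$ from representations of $\GK$ on finite projective $A$-modules to $\PG$-modules. It commutes with base change and with cohomology. For $A\in\Art$, a module lies in its essential image as soon as its reduction to $E$ does.
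\item Each continuous character $\eta\colon K^\times\to A^\times$ defines a module $\cR_A(\eta)$ of rank one, compatibly with products and with $\Drig$. Over a local field, $H^0(\cR_E(\eta))\neq0$ if and only if $\eta^{-1}$ is effective, and $H^2(\cR_E(\eta))\ne0$ if and only if $\eta\eps^{-1}$ is effective.
\end{enumerate}
\end{theorem}

By (1), there is a finite $A$-module $\cQ(M)$ with $H^0(M_{A'})=\Hom_A(\cQ(M),A')$ for all pseudoaffinoid $A$-algebras $A'$. It is the cokernel of the transpose of the first differential in a finite projective complex representing the Herr complex. By (2) and twisting, every deformation of $\cR_E(\eta)$ to $A\in\Art$ is $\cR_A(\eta_A)$ for a unique lift $\eta_A$, and its automorphism group is $A^\times$.

\begin{lemma}\label{lem:zeros}
Let $s\in H^0(M)$ be nonzero at every point of $\Spa A$. The points $y$ at which $s_y$ does not generate a direct summand of $M_y$ form a Zariski closed set, which contains no point of characteristic $p$.
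\end{lemma}

\begin{proof}
The last assertion is an observation of Bellovin \cite{Bel2}. Over a field $E$, the ring $\cR_E$ is a finite product of B\'ezout domains of functions on annuli, permuted transitively by $\varphi$. So $s$ has finitely many zeros on each closed subannulus, and $\Gamma_K$ permutes them. Let $\zeta\in\cR_E$ be the element with $\gamma\zeta=\zeta^{\eps(\gamma)}$ given by a compatible system of roots of unity. At a point with finite $\Gamma_K$-orbit, $\zeta$ is a root of unity of $p$-power order. This is impossible in characteristic $p$, because $\zeta-1$ is invertible.

In general, choose a closed annulus over $A$ on which $s$ is defined and which contains a fundamental domain for $\varphi$. The point $y$ is bad if and only if $s_y$ has a zero on it. The zero locus of $s$ on this annulus is pseudoaffinoid and has no point of characteristic $p$. Thus $p$ is invertible on it, and $|u^n|\le|p|$ holds on it for a pseudo-uniformizer $u\in A$ and some $n$. So the open set $\{|p|\le|u^{n+1}|\}$ contains no bad point. On the $L$-affinoid $\{|u^{n+1}|\le|p|\}$, the bad set is the image of the zero locus of $s$ on the divisor where $\zeta$ is a primitive $p^m$-th root of unity, for large $m$. That divisor is finite over the base, so the image is Zariski closed.
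\end{proof}

\subsection{The space of triangulations}\label{sec:F}
For $\gH\in\{\gG,\gB,\gT\}$, an \emph{$\gH$-$\PG$-module} is an exact tensor functor $V\mapsto D(V)$ from representations of $\gH$ on finite free $\cO$-modules to $\PG$-modules. We also regard it as an $\gH$-torsor over $\cR_A$ with actions of $\varphi$ and $\Gamma_K$. A $\gB$-$\PG$-module $D$ has \emph{parameter} $\delta$ if $D(\lambda)\cong\cR_A(\delta_\lambda)\otimes\cL_\lambda^{-1}$ for all $\lambda\in X^*(\gT)$, with invertible $A$-modules $\cL_\lambda$. A \emph{triangulation} of a $\gG$-$\PG$-module is a reduction of it to $\gB$.

Fix a finite set $\Xi$ which generates the monoid of dominant weights and contains a regular weight. The highest weight lines of the Weyl modules $V_\lambda$ embed $\gG/\gB$ in $\prod_{\lambda\in\Xi}\mathbb P(V_\lambda)$. The image is cut out by the Pl\"ucker equations, which say that the tensors $\bigotimes_\lambda v_\lambda^{\otimes m_\lambda}$ lie in the kernels of certain $\gG$-equivariant linear maps.

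Let $D_\gG$ be a $\gG$-$\PG$-module and $\delta$ a parameter over a pseudorigid space $Y$. Put $M_\lambda=D_\gG(V_\lambda)(\delta_\lambda^{-1})$. A family of invertible quotients $\cQ(M_\lambda)\to\cL_\lambda$, for $\lambda\in\Xi$, is the same as a family of morphisms
\[
s_\lambda\colon\cR(\delta_\lambda)\otimes\cL_\lambda^{-1}\longrightarrow D_\gG(V_\lambda)
\]
that are nonzero at every point. The Pl\"ucker equations for $(s_\lambda)$ ask for the vanishing of elements of modules of the form $\Hom(\cQ,\cL)$, so they are closed conditions. They define a space $\cF(D_\gG,\delta)$, projective over $Y$, whose formation commutes with base change.

Call a point of $\cF(D_\gG,\delta)$ \emph{saturated} if each $s_\lambda$ generates a direct summand there. By Lemma \ref{lem:zeros}, the saturated locus is Zariski open and contains all points of characteristic $p$. On it, $(s_\lambda)$ is an invariant section of the flag bundle $D_\gG/\gB$. As $\Xi$ generates $X^*(\gT)$, the saturated locus represents the triangulations of $D_\gG$ of parameter $\delta$.

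\begin{lemma}\label{lem:position}
Let $Y=\Spa E$, and suppose that $D_\gG$ has a triangulation $D$ of parameter $\delta$.
\begin{enumerate}
\item If $\delta$ satisfies \textup{(T2)}, then all points of $\cF(D_\gG,\delta)$ are saturated.
\item If no $\delta_\alpha$ with $\alpha\in\Phi^+$ is effective, then $D$ is a reduced isolated point of $\cF(D_\gG,\delta)$.
\item If $\gW(\delta)=\{1\}$, then $\cF(D_\gG,\delta)$ is the reduced point $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(s_\lambda)$ be any point; after enlarging $E$ it is rational. Over the total ring of fractions of $\cR_E$ it defines a flag. This flag has a relative position $w$ with respect to $D$, which is the same on all factors of the ring by $\varphi$-invariance. So $s_\lambda$ lands in $D(V_\lambda^{\ge w\lambda})$, where $V_\lambda^{\geq w\lambda}$ is the sum of the weight spaces of weight $\ge w\lambda$, and the induced map
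\[
\cR_E(\delta_\lambda)\longrightarrow D(w\lambda)=\cR_E(\delta_{w\lambda})
\]
is nonzero. Thus $w\in\gW(\delta)$. If $w$ fixes $\delta$, these maps are isomorphisms, so the point is saturated. This proves (1). If $w=1$, the point is $D$.

The tangent space at $D$ embeds in $H^0(D(\fg/\fb))$, and $D(\fg/\fb)$ is a successive extension of the modules $\cR_E(\delta_\alpha^{-1})$ with $\alpha\in\Phi^+$. This proves (2). If $\delta_\alpha$ is effective, then the reflection in $\alpha$ lies in $\gW(\delta)$, so (3) follows.
\end{proof}

\section{Deformations of $\gB$-$\PG$-modules}\label{sec:def}

Fix a parameter $\delta$ over $E$, and let $P$ and $\bd$ be as in \S\ref{sec:pseudo}. For a $\gB$-$\PG$-module $D$ of parameter $\delta$, let $\Def_D$ be the groupoid over $\Art$ of those deformations whose $\gT$-part is given by a lift of $\delta$ extending $\chi$. A \emph{versal ring} is a complete noetherian local $\Lambda$-algebra $R$ with residue field $E$ and a formally smooth map $\Spf R\to\Def_D$. Any two versal rings become isomorphic over $P$ after adjoining variables.

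\subsection{A graded chart}

\begin{proposition}\label{prop:chart}
There is a $P$-algebra $C=P[\xi]/(f)$, and a $\gB$-$\PG$-module $D_z$ attached functorially to each $P$-algebra $A\in\Art$ and each $z\in\Hom_P(C,A)$, with the following properties.
\begin{enumerate}
\item The variables $\xi=(\xi_\alpha)$ and the equations $f=(f_\alpha)$ come in finite blocks indexed by $\Phi^+$. The block $f_\alpha$ has size $\dim H^2(\cR_E(\delta_\alpha))$, and is homogeneous of degree $\alpha$ when each $\xi_\beta$ is given degree $\beta$. The module $D_0$ is split, that is, induced from $\gT$.
\item Every $\gB$-$\PG$-module over $\cR_E$ of parameter $\delta$ is isomorphic to some $D_z$, and the completion $\widehat C_z$ is a versal ring for it.
\item The cokernel of the Jacobian matrix $\partial f/\partial\xi$ at $z$ is $H^2(D_z(\fu))$, compatibly with base change.
\end{enumerate}
\end{proposition}

\begin{proof}
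For any algebra $A$ over some $P_n=P/\fm_P^n$, put $M_\alpha(A)=\cR_{P_n}(\bd_\alpha)\otimes_{P_n}A$. Twisting $\gU=\prod_\alpha\gU_\alpha$ by the $\gT$-torsor $\cR(\bd)$ gives a group $\gU_\delta(A)=\prod_\alpha M_\alpha(A)$ with commuting endomorphisms $\varphi$ and $\gamma$. If $p=2$ we take $\Delta$-invariants throughout, which is harmless since $2$ is then invertible. For $c=(a,b)\in\gU_\delta(A)^2$ and $g\in\gU_\delta(A)$, set
\[
\kappa(c)=a\,\varphi(b)\,\gamma(a)^{-1}b^{-1},\qquad c\cdot g=\big(g^{-1}a\,\varphi(g),\,g^{-1}b\,\gamma(g)\big).
\]
Then $\kappa(c\cdot g)=g^{-1}\kappa(c)g$.

Let $A\in\Art$. Torsors under the twist of $\gU$ over an affine scheme are trivial. So a $\gB$-$\PG$-module with $\gT$-part $\cR_A(\bd)$ is given by a pair $c$ with $\kappa(c)=1$, and changing the trivialization replaces $c$ by $c\cdot g$. Conversely, for each such $c$ the action of $\gamma$ extends continuously to $\Gamma_K$. Indeed, in any representation of $\gB$ we obtain a successive extension of modules of rank one, and every Herr cocycle defines an extension of $\PG$-modules.

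Let $(C^\bullet_\alpha,\nabla)$ be the inverse limit of the Herr complexes of the $M_\alpha(P_n)$. Its terms are free modulo each $\fm_P^n$. By lifting suitable bases from the residue field we obtain decompositions
\[
C^0_\alpha=H^0_\alpha\oplus I^0_\alpha,\qquad C^1_\alpha=\nabla I^0_\alpha\oplus H^1_\alpha\oplus I^1_\alpha,\qquad C^2_\alpha=\nabla I^1_\alpha\oplus H^2_\alpha,
\]
where $H^i_\alpha$ is free of rank $\dim H^i(\cR_E(\delta_\alpha))$ and $\nabla$ is injective on $I^i_\alpha$. We drop the index $\alpha$ for the direct sum over $\Phi^+$, and use a subscript $A$ for base change.

Up to terms involving only roots of smaller height, the $\alpha$-coordinate of $c\cdot g$ is $c_\alpha+\nabla g_\alpha$, and that of $\kappa(c)$ is $\nabla c_\alpha$. By induction on the height, the maps
\begin{align}
(H^1\oplus I^1)_A\times I^0_A&\longrightarrow C^1_A,& (c,g)&\longmapsto c\cdot g,\label{eq:gauge}\\
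(H^1\oplus I^1)_A&\longrightarrow H^1_A\times(\nabla I^1)_A,& c&\longmapsto\big(\mathrm{pr}_{H^1}c,\ \mathrm{pr}_{\nabla I^1}\kappa(c)\big)\label{eq:slice}
\end{align}
are bijective. Let $c(\xi)$ be the preimage of $(\xi,0)$ under \eqref{eq:slice}, and put $f(\xi)=\kappa(c(\xi))\in H^2_A$. The construction is functorial in $A$ and $\gT$-equivariant. So $f_\alpha$ is given by polynomials over $P$, homogeneous of degree $\alpha$. Let $D_z$ be the module defined by $c(z)$. This gives (1).

By \eqref{eq:gauge}, every solution of $\kappa(c)=1$ is uniquely of the form $c(z)\cdot g$, with $f(z)=0$ and $g\in I^0_A$. This proves the first part of (2). Let $A'\to A$ be a surjection in $\Art$, and let $D'$ lift $D_z$ to $A'$. The parameter of $D'$ makes $A'$ a $P$-algebra. The identification of the $\gT$-part and the trivialization of the torsor both lift to $D'$. So $D'$ is given by a solution $c'=c(z')\cdot g'$ lifting $c(z)$. By uniqueness, $z'$ lifts $z$ and $g'$ lifts $1$. This proves versality.

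Finally, after translating tangent spaces to the identity, the derivative of $\kappa$ at $c(z)$ is the last differential of the Herr complex of $D_z(\fu)$. It vanishes along the orbit of $c(z)$, so by \eqref{eq:gauge} we may restrict it to $H^1\oplus I^1$ without changing its cokernel. In the coordinates $(\xi,v)$ of \eqref{eq:slice}, the map $\kappa$ has the form $(\xi,v)\mapsto(v,F(\xi,v))$, with $F(\xi,0)=f(\xi)$. This gives (3).
\end{proof}

\subsection{A smooth family through the split module}
We use the notation of \S\ref{sec:estimate}. Let $Q$ be the completed local ring of $\gB_0\times\gB_0$ at the identity, and $(g_1,g_2)$ the universal point. Put $S=\overline P[\![\xi]\!]$, so that $S/(f)$ is the completion of $\overline C$ at the vertex $z=0$.

\begin{lemma}\label{lem:family}
Assume \textup{(T1)}. There is a surjection $S/(f)\to Q$ with the following properties.
\begin{enumerate}
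\item The cokernel of $\partial f/\partial\xi$ over $Q$ is a quotient of $V_Q/\big((g_1-1)V_Q+(g_2-1)V_Q\big)$.
\item For $\lambda\in X^*(\gT)$, the ideal of $Q$ defined by the condition $\bd_\lambda=\delta_\lambda$ contains $\lambda(g_1)-1$ and $\lambda(g_2)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a lift $\psi\colon\GK\to\gB_0(Q)$ of the trivial representation whose image contains $g_1$ and $g_2$. Indeed, suppose first that $H^2(\GK,E)=0$. Then the functor of lifts to Artinian $E$-algebras is formally smooth, with tangent space $\Hom(\GK,\fb_0)\cong\fb_0^{d+1}$, where $\fb_0=\operatorname{Lie}\gB_0$. Evaluation at two suitable elements of $\GK$ is a formally smooth map to $\Spf Q$, and we take a section of it.

Otherwise $E$ has odd characteristic $p$ and $\mu_p\subseteq K$, so $d\ge2$. By Demu\v skin's theorem \cite[\S\S3.9, 7.5]{NSW}, the maximal pro-$p$ quotient of $\GK$ has generators $\sigma_1,\dots,\sigma_{d+2}$ and a single relation $\sigma_1^{p^m}[\sigma_1,\sigma_2]\cdots[\sigma_{d+1},\sigma_{d+2}]$. We send $\sigma_2$ to $g_1$, $\sigma_4$ to $g_2$, and the other generators to $1$. This is continuous, as $g_1$ and $g_2$ generate a finite $p$-group modulo each power of $\fm_Q$.

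Since $\gB_0$ centralizes $\delta$, we can twist the split module by $\psi$. Explicitly, decompose a representation $V'$ of $\gB_E$ into eigenspaces $V'_\eta$ for $\delta$, and put
\[
D_\psi(V')=\bigoplus\nolimits_\eta\cR(\eta)\otimes\Drig(V'_\eta\circ\psi)
\]
modulo each power of $\fm_Q$. The parameter of $D_\psi$ is the product of $\delta$ with the image of $\psi$ in $\gT(Q)$. It extends $\chi$, because $1+\fm_Q$ is torsion-free. By versality $D_\psi$ is induced by a map $S/(f)\to Q$, which satisfies (2). The tangent space of $Q$ injects into $\Hom(\GK,\fb_0)$, a direct summand of $H^1(D_0(\fb))$. So the map is surjective.

By (T1), only the summand with $\eta=\eps$ contributes to $H^2(D_\psi(\fu))$. By Tate duality, its contribution is the module of $\GK$-coinvariants of $V\circ\psi$. Now (1) follows from Proposition \ref{prop:chart}(3).
\end{proof}

\subsection{The structure of versal rings}

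\begin{theorem}\label{thm:def}
Assume \textup{(T1)}. Let $D$ have parameter $\delta$, and let $R$ be a versal ring for $D$.
\begin{enumerate}
\item $R$ is flat over $\Lambda$, and $R$ and $\overline R$ are normal complete intersections.
\item The embedding dimension of $\overline R$ is $\dim\overline R+\dim\coker\partial_D$. In particular, $R$ is formally smooth over $\Lambda$ if and only if $\partial_D$ is surjective. It is formally smooth over $P$ if and only if $H^2(D(\fu))=0$.
\item For a subgroup $\Psi\subseteq X^*(\gT)$, the locus in $\Spec\overline R$ where $\bd_\lambda=\delta_\lambda$ for all $\lambda\in\Psi$ has codimension at least $\rank\Psi$.
\item The map $P\to R$ is flat away from the loci $\{\bd_\alpha=\eps\}$, $\alpha\in\Phi^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $R=\widehat C_z$. Let $f_1,\dots,f_h$ be the equations of $C$.

\emph{Step 1: the normal cone.}
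Let $I$ be the kernel of $S\to Q$. Both rings are regular, so $\operatorname{gr}_IS$ is a polynomial ring $Q[v]$. Let $\ell_j\in I/I^2$ be the class of $f_j$, and put
\[
N=\coker\big((I/I^2)^\vee\xrightarrow{\ \ell\ }Q^h\big).
\]
Each partial derivative in $\xi$ defines an element of $(I/I^2)^\vee$. So $N$ is a quotient of the module in Lemma \ref{lem:family}(1). Let $\fp$ be a prime of $Q[v]$ containing the $\ell_j$, and let $q=\fp\cap Q$. Over $\kappa(q)$ the linear forms $\ell_j$ have rank at least $h-e(q)$. Since $Q$ is flat over $\gB_0\times\gB_0$, Proposition \ref{prop:estimate} gives
\begin{equation}\label{eq:height}
\hgt\fp\ \ge\ \hgt q+h-e(q)\ \ge\ h+r(q).
\end{equation}
Therefore $\ell$ is a regular sequence. It follows that $f$ is a regular sequence in $S$ and that $\operatorname{gr}_I(S/(f))$ equals $C':=Q[v]/(\ell)$ \cite{VV}. By \eqref{eq:height}, primes of $C'$ above $q$ have height at least $r(q)$.

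\emph{Step 2: $C'$ is normal.}
It is Cohen--Macaulay, so we must show that it is regular at a prime $\fp$ of height at most one, lying above $q$. If $N_q=0$, then $C'_q$ is a polynomial ring over $Q_q$.

Suppose that $N_q\neq0$. Filter $V$ by $\gB_0$-submodules with root spaces as graded pieces. Some root $\alpha$ of $V$ must be trivial on $g_1$ and $g_2$ at $q$. Since $r(q)\le1$, this root is unique. The other graded pieces have no coinvariants at $q$. So $e(q)=1$, and $N_q$ is a quotient of
\[
Q_q/(\alpha(g_1)-1,\ \alpha(g_2)-1).
\]
By \eqref{eq:height}, $\hgt q\le2$. The character $\alpha$ has nonzero differential because $\operatorname{char}E\ne2$. So the two displayed elements are part of a regular system of parameters of $Q$, and they generate $q$. Thus $N_q=\kappa(q)$. After eliminating $h-1$ variables we have $C'_q=Q_q[v']/(\sum_j a_jv'_j)$, where the $a_j$ generate $qQ_q$, and $\fp$ is generated by $q$. The equation does not lie in the square of the maximal ideal of $Q_q[v']_{(q)}$. Hence $C'_\fp$ is regular.

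\emph{Step 3: proof of \textup{(1)} and \textup{(3)}.}
The ring $C'$ is normal and connected, so it is a domain. Hence $S/(f)$ is a normal domain \cite[(17.D)]{Mat}. Let $J$ be the ideal of the locus in (3). The associated graded ring of $S/(f,J)$ is a quotient of $C'\otimes_QQ/JQ$. By Lemma \ref{lem:family}(2), $r(q)\ge\rank\Psi$ for every $q\supseteq JQ$. By Step 1, $J$ has height at least $\rank\Psi$ in $S/(f)$.

The ring $\overline C$ is excellent, and positively graded over the local ring $\overline P$ by the height of roots. So every nonempty homogeneous closed subset of its spectrum contains the vertex. We apply this to the irreducible components of $\Spec\overline C$ and of $\Spec\overline C/J$, and to the non-normal locus. It follows that $\overline C$ is normal, of pure codimension $h$ in $\overline P[\xi]$, and that $J\overline C$ has height at least $\rank\Psi$. These properties pass to the completion at $z$. In characteristic $p$, the sequence $(\varpi,f)$ is therefore regular at $z$. So $R$ is flat over $\Lambda$, and it is normal because $\overline R$ is.

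\emph{Step 4: proof of \textup{(2)}.}
By Step 3, the embedding dimension of $\overline R$ exceeds its dimension by the corank of the Jacobian of $f$ with respect to all variables, including those of $P$. By Proposition \ref{prop:chart}(3), this is the corank of a map from the tangent space of $\overline P$ to $H^2(D(\fu))$. The kernel of that map consists of the first order deformations of $\delta$ which lift to deformations of $D$. This is also the kernel of $\partial_D$, so the two maps have the same corank.

If $H^2(D(\fu))=0$, the Jacobian criterion shows that $R$ is formally smooth over $P$. Conversely, formal smoothness over $P$ makes $\partial_D$ both surjective and zero.

\emph{Step 5: proof of \textup{(4)}.}
By homogeneity, $\partial f/\partial\xi$ is block triangular, and its diagonal blocks have entries in $P$. By Proposition \ref{prop:chart}(3) at $z=0$, condition (T1) and Tate duality, the cokernels of these blocks are supported on the loci $\{\bd_\alpha=\eps\}$. Away from these loci $C$ is smooth over $P$.
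\end{proof}

\section{The trianguline variety}\label{sec:X}

\subsection{Definition}\label{sec:defX}
Let $R_{\rhobar}$ be the framed deformation ring of $\rhobar$. Choose an isomorphism $K^\times\cong\mu_K\times\Z_p^d\times\Z$. The restriction of a parameter to $\Z_p^d$ is described by $d\dim\gT$ topologically nilpotent variables $\mathbf w$. We define $\cY$ as the analytification of $\gT$ over the analytic locus of $\Spa R_{\rhobar}[\![\mathbf w]\!]$. For $p=2$ we keep only the generic fiber. The space $\cY$ is pseudorigid and carries a universal pair $(\rho,\delta)$. The lifts of a point of $\cY$ to $\Art$ are the continuous lifts of its pair (cf.\ \cite[\S3.5]{BIP}, \cite[\S3]{PQ}). Put
\[
\cF=\cF(\Drig(\rho),\delta)\longrightarrow\cY.
\]

\begin{lemma}\label{lem:versal}
Let $y\in\cF$ be a saturated point, with triangulation $D$. Then $R_y$ is a versal ring for $D$. If \textup{(T1)} holds at $y$, then $\dim\widehat\cO_{\cF,y}=\dim\gG+d\dim\gB$.
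\end{lemma}

\begin{proof}
By Theorem \ref{thm:input}(2), a deformation of $D$ to $A\in\Art$ determines a $\gG$-torsor over $A$ with an action of $\GK$, trivialized modulo $\fm_A$. A lift of $y$ is the same as a deformation of $D$ together with a lift of this trivialization. As $\gG$ is smooth, $R_y$ is versal.

Let $H^1_\chi\subseteq H^1(D(\fb))$ be the preimage of the source of $\partial_D$. The tangent space of $\overline R_y$ has dimension $\dim\gG+\dim H^1_\chi-\dim H^0(D(\fb))$. The long exact sequence for $\fu\subset\fb$ and the Euler characteristic formula give
\[
\dim H^1_\chi-\dim H^0(D(\fb))-\dim\coker\partial_D=d\dim\gU+(d+1)\dim\gT-\dim\gT=d\dim\gB.
\]
We conclude by Theorem \ref{thm:def}(1) and (2), which also give $\dim\widehat\cO_{\cF,y}=\dim\overline R_y$.
\end{proof}

\begin{definition}
Let $\cU\subseteq\cF$ be the Zariski open set of saturated points at which $H^2(\cR(\delta_\alpha))=0$ for all $\alpha\in\Phi^+$. The \emph{extended trianguline variety} $X$ is the reduced image in $\cY$ of the Zariski closure of $\cU$.
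\end{definition}

Over an affinoid open of $\cY$, the closure and the image can be formed in projective schemes, by GAGA. These operations commute with passage to smaller affinoids, so $X$ is Zariski closed in $\cY$. By Theorem \ref{thm:def}(2), $\omega'$ is smooth on $\cU$. Thus the generic fiber of $\cU$ is dense in $\cU$, and $\omega'$ is open on it. The $\gB$-regular parameters meet every nonempty affinoid of the parameter space, being the complement of countably many nowhere dense analytic subsets. So the points of characteristic zero with $\gB$-regular parameter are dense in $\cU$. Therefore the generic fiber of $X$ is the $\chi$-part of $X_\tri(\rhobar)$, and $X$ is its Zariski closure.

\subsection{A small modification}
In the rest of this section, $x$ is a point satisfying the assumptions of Theorem \ref{B}.

\begin{proposition}\label{prop:small}
There is an affinoid neighborhood $\Spa A\subseteq\cY$ of $x$ such that the projective $A$-scheme $Z$ corresponding to $\cF$ has the following properties.
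\begin{enumerate}
\item All closed points of $Z$ are saturated and have $t$-free parameter.
\item $Z$ is a normal local complete intersection, flat over $\cO$, with normal special fiber. Its image $\Spec A'\subseteq\Spec A$ defines $X\cap\Spa A$.
\item The map $\pi\colon Z\to\Spec A'$ is an isomorphism outside a closed set whose preimage has codimension at least two in $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The points of $\cF_x$ are saturated by Lemma \ref{lem:position}(1). The non-saturated locus has closed image in $\cY$, so we can avoid it.

Let $\eta$ be one of the finitely many characters $\delta_\alpha\eps^{-1}$ or $\delta_{\lambda-w\lambda}$ with $\lambda\in\Xi$. If $\eta$ is not effective at $x$, then it is not effective nearby, by semicontinuity of $H^0$. If it is trivial at $x$, then nearby it takes values of absolute value one, and an effective character with this property is trivial. So all parameters near $x$ are $t$-free.

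(2) The first assertion follows from Lemma \ref{lem:versal} and Theorem \ref{thm:def}(1). By Theorem \ref{thm:def}(3), the loci $\{\delta_\alpha=\eps\}$ are nowhere dense in $Z$. Hence $\cU$ is dense in $Z$, which gives the second assertion.

(3) Let $\Sigma\subseteq\Spec A'$ be the union of the closed sets $\{w\delta=\delta\}$ for $w\ne1$. Outside $\Sigma$, each closed fiber of $\pi$ is a reduced rational point, by (T2) and Lemma \ref{lem:position}(3). There the proper map $\pi$ is a closed immersion, and so an isomorphism.

It remains to bound the codimension of $\pi^{-1}(\Sigma)$, which we may do in $R=R_y$ for a closed point $y\in Z$. Suppose that $w\bd=\bd$ modulo a prime $\fp\subset R$ of height at most one, with $w\ne1$. Put $\Psi=(w-1)X^*(\gT)\neq0$. The condition $w\bd=\bd$ has codimension at least $d+1\ge2$ in $\Spec P$, so $P\to R$ is not flat at $\fp$. By Theorem \ref{thm:def}(4), $\bd_\alpha=\eps$ modulo $\fp$ for some $\alpha\in\Phi^+$.

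The closed set $V(\fp)\cap\Spec\overline R$ has codimension at most one in $\Spec\overline R$. By Theorem \ref{thm:def}(3), its codimension is at least $\rank(\Psi+\Z\alpha)$. So both numbers equal one. The first equality shows that $R/\fp$ has characteristic zero. The second shows that $m\alpha\in\Psi$ for some $m>0$, so that $\eps^m=1$ in $R/\fp$. This is absurd.
\end{proof}

\subsection{The canonical class}

\begin{proposition}\label{prop:gor}
If $X$ is Gorenstein at $x$, then $\pi$ is an isomorphism near $x$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:small}, the local ring $A'_x$ is regular in codimension one. So it is normal, and $\cF_x$ is connected by Zariski's theorem. Let $Z'=Z\times_{A'}\Spec A'_x$, a normal integral scheme. Its special fiber is either empty, or normal and connected, in which case it is a principal prime divisor. Hence $\operatorname{Cl}(Z')=\operatorname{Cl}(Z'[1/p])$. A coherent sheaf has a class $c_1$ in this group, given by its determinant on the regular locus of $Z'[1/p]$.

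Let $\Theta$ be the sheaf of continuous $\cO$-linear derivations of $\cF$, and let $D$ be the universal triangulation. By GAGA we regard $\Theta$ and the $H^i(D(\fb))$ as coherent sheaves on $Z$. We compute $c_1(\Theta)$ in two ways.

First, write $R_{\rhobar}$ as a quotient of a power series ring over $\cO$. After shrinking, this presents $A'$ as $A_1/J$, where $A_1$ is a regular pseudoaffinoid algebra whose module of continuous differentials is free. If $c$ is the codimension, then $\operatorname{Ext}^c_{A_1}(A',A_1)$ is free of rank one at $x$, by hypothesis. On the regular locus of $A'[1/p]$ this module is $\det(J/J^2)^\vee$, which the conormal sequence identifies with the module of top continuous differentials. As $\pi$ is an isomorphism in codimension one, $c_1(\Theta)=0$.

Second, change of framing and the Kodaira--Spencer map give a sequence on $Z$
\[
0\longrightarrow H^0(D(\fb))\longrightarrow\fg\otimes\cO_Z\longrightarrow\Theta\longrightarrow H^1(D(\fb))\longrightarrow0.
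\]
It is exact after inverting $p$. Indeed, at a closed point $y$ of characteristic zero, the analogous sequence with coefficients in $\cO_{Z,y}/\fm_y^n$ is exact by the description of lifts in Lemma \ref{lem:versal}, and we pass to the limit over $n$. At a regular point of characteristic zero, $\partial_D$ is surjective by Theorem \ref{thm:def}(2), and $H^2(D(\ft))=0$. So $H^2(D(\fb))$ vanishes there, and
\[
c_1(\Theta)=-\sum\nolimits_i(-1)^i\,c_1\big(H^i(D(\fb))\big).
\]
The module $D(\fb)$ has a filtration with graded pieces $\ft\otimes\cR$ and $\cR(\delta_\alpha)\otimes\cL_\alpha^{-1}$, for $\alpha\in\Phi^+$. The Herr complexes of $\cR$ and $\cR(\delta_\alpha)$ are pulled back from complexes of finite free $A'_x$-modules of Euler characteristic $-d$. With $\beta=\sum_{\alpha\in\Phi^+}\alpha$, we obtain
\[
c_1(\Theta)=-d\,c_1(\cL_\beta).
\]

Thus $\cL_\beta^{\otimes d}$ is trivial on $Z'$. For large $m$ the weight $m\beta-\sum_{\lambda\in\Xi}\lambda$ is dominant, so $m\beta=\sum_{\lambda\in\Xi}m_\lambda\lambda$ with all $m_\lambda\ge1$. By the construction in \S\ref{sec:F}, $\cL_\beta$ is therefore ample. It follows that $Z'$ is finite over $A'_x$. As $\pi$ is birational and $A'_x$ is normal, $Z'=\Spec A'_x$.
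\end{proof}

\subsection{Local structure of the trianguline variety}

\begin{proof}[Proof of Theorem \ref{B}]
A point of $X$ of characteristic $p$ lifts to $\cF$, and the lift is saturated by Lemma \ref{lem:zeros}. So it satisfies the assumptions. Conversely, let $x$ satisfy them. By Proposition \ref{prop:small}, $x\in X$ and the fiber $\cF_x$ is the scheme of triangulations of parameter $\delta$.

(1) The map $\pi$ is proper and birational with normal source. So its Stein factorization is the normalization of $\Spec A'$, whose points above $x$ correspond to the connected components of $\cF_x$. By excellence they also correspond to the minimal primes of $\widehat\cO_{X,x}$. The dimension is given by Lemma \ref{lem:versal}, and regularity in codimension one by Proposition \ref{prop:small}.

(2) If (a) holds, then $\pi$ is an isomorphism near $x$, and (b) follows from Proposition \ref{prop:small}(2). Clearly (b) implies (c), and (c) implies (a) by Proposition \ref{prop:gor}. If $\gW(\delta)=\{1\}$, then (a) holds by Lemma \ref{lem:position}(3). By (1), the Cohen--Macaulay property implies normality. If $\cF_x$ is finite, then $\pi$ is the normalization near $x$, so normality implies (a).

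(3), (4) Either kind of smoothness implies (c), and hence (a). Under (a), $R_x$ is a versal ring for $D$, and we apply Theorem \ref{thm:def}(2).
\end{proof}

\begin{corollary}\label{cor:open}
Let $U$ be the set of points $(\rho,\delta)\in\cY$ such that $\rho$ has a triangulation of parameter $\delta$, $\gW(\delta)=\{1\}$, and no $\delta_\alpha\eps^{-1}$ with $\alpha\in\Phi^+$ is effective. Then $U$ is Zariski open and dense in $X$, and both $X$ and $\omega'$ are smooth on $U$. It contains the $\chi$-part of each set $U^*_\tri(\rhobar)$ of \cite[Theorem B]{CMQ}.
\end{corollary}

\begin{proof}
Smoothness follows from Theorem \ref{B}. The conditions on $\delta$ are Zariski open by semicontinuity. Where they hold, Lemma \ref{lem:position} shows that $U$ is the complement in $X$ of the image of the non-saturated locus. Density follows as in \S\ref{sec:defX}.

On $U^*_\tri(\rhobar)$ the parameter is $\gB$-regular and satisfies one of the two conditions of \cite[\S2.6]{CMQ}. Let $w\ne1$. The first condition forbids $\delta_{\lambda-w\lambda}$ to be effective whenever $w\lambda\ne\lambda$, for $\lambda$ in a spanning set of dominant weights. The second forbids $\delta_{\mu_j-\mu_{j'}}$ to be effective for $j\neq j'$, where the $\mu_j$ are the weights of a faithful representation. The proof of Lemma \ref{lem:special}(1) shows that one of these differences equals $\lambda-w\lambda$ with $\lambda$ dominant. In both cases $w\notin\gW(\delta)$.
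\end{proof}

\begin{example}
Each kind of singularity in Theorem \ref{B} occurs in characteristic $p$. Assume $\mu_p\not\subseteq K$, and let $\eta\colon\GK\to k[\![u]\!]^\times$ be a character of infinite order.
\begin{enumerate}
\item For $\rho=\eta\eps\oplus\eta$ and $\delta=(\eta\eps,\eta)$, we have $\gW(\delta)=\{1\}$, $\partial_D=0$ and $H^2(D(\fu))\ne0$. So $X$ is a normal complete intersection at $x$, but is not smooth.
\item For $\rho=\eta\oplus\eta$ and $\delta=(\eta,\eta)$, we have $\cF_x=\mathbb P^1$. So $X$ has one branch at $x$ and is not Gorenstein.
\item Let $\rho_1,\rho_2$ be extensions of $1$ by $\eps$ with linearly independent classes. For $\rho=\eta\otimes(\rho_1\oplus\rho_2)$ and $\delta=(\eta\eps,\eta,\eta\eps,\eta)$, the second step of a triangulation must be $\eta\otimes\rho_1$ or $\eta\otimes\rho_2$, and it determines the rest. So $X$ has two branches at $x$.
\end{enumerate}
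\end{example}

\section{An application: uniqueness of triangulations}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $\gG$ is special. If no $\delta_\alpha$ with $\alpha\in\Phi^+$ is effective, then $\gW(\delta)=\{1\}$ by Lemma \ref{lem:special}(1). So $X_\tri(\rhobar)$ is smooth along $U_\tri(\rhobar)$, by Corollary \ref{cor:open}. Let $D_\gG$ and $\delta$, over an affinoid algebra $A$, satisfy the hypothesis of the conjecture, and suppose that a triangulation of parameter $\delta$ exists. By Lemma \ref{lem:position}(3), all fibers of the projective morphism $\cF(D_\gG,\delta)\to\Spa A$ are reduced rational points. It is therefore a closed immersion, and has only one section.

Suppose that $\gG$ is not special. Take $a,b,w$ as in Lemma \ref{lem:special}(2), and enlarge $L$ so that $a,b\in\gT(\cO)$. Let $\delta$ send a uniformizer of $K$ to $a$, and map $\cO_K^\times$ onto $\langle b\rangle$ through a quotient of order two. Take $\chi=\delta|_{\mu_K}$. As $\delta$ has finite order, it defines a representation $\rho\colon\GK\to\gT(\cO)$; let $\rhobar$ be its reduction.

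For every root $\alpha$, the character $\delta_\alpha$ is nontrivial and of finite order. So $\delta$ is $\gB$-regular, satisfies the hypothesis of the conjecture, and is $t$-free. Since $w\delta=\delta$, the two $\gT$-fixed points $\gB$ and $w\gB$ of $\gG/\gB$ give distinct triangulations of $\rho$ of parameter $\delta$. This disproves the conjecture. By Lemma \ref{lem:position}(2), both are isolated in $\cF_x$ for $x=(\rho,\delta)$. By Theorem \ref{B}(1), $X_\tri(\rhobar)$ has at least two branches at $x\in U_\tri(\rhobar)$.
\end{proof}

\end{document}
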